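\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Adj}{\mathbf{Adj}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fl}[1]{\langle #1\rangle}

\begin{document}

\title{Property-like structures in higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure on a diagram in a higher category is property-like if its space of choices is always empty or contractible. We show that an $(\infty,n)$-categorical structure which is property-like in dimension $n+2$ has a unique refinement which is property-like in all dimensions, and that this refinement is finite if the original structure is. Dimension $n+1$ does not suffice. We also show that the 1-cells of a property-like structure are retracts of composites of formal adjoints, and that, up to splitting idempotents, there is in no dimension a non-trivial property-like structure weaker than an adjoint.
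\end{abstract}

\maketitle

\section*{Introduction}

A morphism in a category has at most one inverse, so nothing is gained or lost by treating the inverse as part of the data. One dimension higher, this remains true only if the data are chosen with care. A 1-cell $f$ in a bicategory can carry many inequivalent triples $(g,\ \eta\colon 1\cong gf,\ \varepsilon\colon fg\cong 1)$. The triangle identity restores uniqueness, and it does so without changing which 1-cells carry the structure. Gurski \cite{gur} took the next step. In a tricategory the triangle identities become invertible 3-cells subject to two further axioms, and he proved that every biequivalence still extends to the resulting structure.

At each step, then, equations turn into invertible cells and new axioms have to be found. They must be strong enough to keep the structure unique and weak enough to keep it in existence. Borrowing a term from Kelly and Lack \cite{kl}, we call a structure \emph{property-like} if the space of ways to put it on a given diagram is always empty or contractible. For inverses and adjoints, much is known about how the process continues. There are finite presentations in low dimensions \cite{ver,pst,ara}, coherent notions of equivalence in homotopy type theory and in $\omega$-categories \cite{hott,hlor}, and the theorem of Riehl and Verity \cite{rv} that a homotopy coherent adjunction is a property-like structure on its left adjoint. Harpaz, Nuiten and Prasma \cite{hnp1} approach the last result by obstruction theory.

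These results treat one structure at a time. They do not say whether suitable axioms exist for an arbitrary structure, whether they are unique, or whether finitely many suffice. Nor do they say whether higher dimensions contain property-like structures of a new kind, standing to adjoints as adjoints stand to inverses. This paper answers these questions.

We take a structure to be a functor $A\to B$ of $(\infty,n)$-categories. To put it on a diagram $A\to X$ is to extend the diagram to $B$. The structure is \emph{property-like in dimension $m$} if extensions are unique whenever $X$ is an $(m,n)$-category, that is, a weak $m$-category whose cells above dimension $n$ are invertible. Our main result, Theorem \ref{main}, shows that if $A\to B$ is property-like in dimension $n+2$, then
\begin{itemize}
\item there is a unique property-like structure $A\to B^{+}$ which agrees with $B$ in $(n+1,n)$-categories;
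\item a diagram in $X$ extends to $B^{+}$ exactly when its image in the homotopy $(n+1,n)$-category of $X$ extends to $B$; and
\item if $B$ is obtained from $A$ by adjoining finitely many cells, then so is $B^{+}$.
\end{itemize}
Every property-like structure arises in this way. The number $n+2$ is optimal for every $n\geq 1$. In Theorem \ref{sharp} we exhibit a structure, consisting of one cell and two axioms, which is property-like in dimension $n+1$ but does not agree with any property-like structure even in weak $n$-categories.

The proof of the main result has two parts. We first convert uniqueness in dimension $n+2$ into an operation which corrects a given structure, and whose output is independent of its input. We then take the fixed points of this operation. The second part is the fixed point lemma of Kraus, Escard\'o, Coquand and Altenkirch \cite{keca}. Property-like structures are the epimorphisms of $(\infty,n)$-categories, and for $n=0$ the theorem is Quillen's plus construction (see \cite{rap}). The closest result of this kind that we know in another setting is the classification by Hebestreit and Scholze \cite{hs} of the $\pi_0$-surjective localisations of connective rings by idempotent ideals.

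We prove two further results about what property-like structures can look like. The first is a higher-dimensional relative of Isbell's zigzag theorem \cite{isb}. If $A\to B$ is property-like, then every 1-cell of $B$ between objects of $A$ is a retract of a composite of iterated formal adjoints of 1-cells of $A$ (Theorem \ref{zigzag}). The second lists all the property-like structures on a cell which are implied by having a right adjoint (Theorem \ref{noadj}). Up to splitting idempotents there are only two, the trivial structure and the adjunction itself. In particular, no axioms satisfied by ordinary adjunctions can turn the lax adjunctions of Gray \cite{gray} into a new property-like notion.

Section 1 explains the fixed point construction, which is formal, and relates it to adjoint equivalences. Section 2 contains the definitions and the basic facts about truncation. The main theorem is proved in Section 3, and Section 4 examines dimension $n+1$. Sections 5 and 6 contain the two results on adjoints, and do not depend on Sections 3 and 4.

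\section{Fixed points of constant maps}

Let $\mathcal C$ be an $\infty$-category with finite colimits. We think of a map $P\to X$ as a $P$-structure on $X$, and say that $X$ \emph{admits} $P$ if there is one. The inclusions and the fold map of a coproduct are written $i_1,i_2\colon P\to P\sqcup P$ and $\nabla\colon P\sqcup P\to P$.

\begin{definition}
An object $E$ is \emph{property-like} if $\Map(E,X)$ is empty or contractible for all $X$. Equivalently, $\nabla\colon E\sqcup E\to E$ is an equivalence.
\end{definition}

\begin{lemma}\label{limits}
Let $E$ be property-like. If every object in a diagram admits $E$, then so does any limit of that diagram. Two property-like objects which are admitted by the same objects are equivalent.
\end{lemma}

\begin{proof}
A limit of contractible spaces is contractible. For the second claim, there are maps in both directions, and both spaces of endomorphisms are contractible.
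\end{proof}

\begin{definition}
A map $e\colon P\to P'$ is \emph{constant} if $i_1e\simeq i_2e'$ for some $e'\colon P\to P'$.
\end{definition}

A constant map followed by any map is again constant. The next statement is the fixed point lemma of \cite{keca}, in the form we need.

\begin{proposition}\label{fix}
Let $e\colon P\to P$ be constant, and let $P^{+}$ be the coequalizer of $e$ and $1_P$. Then $P^{+}$ is property-like, and is admitted by the same objects as $P$.
\end{proposition}

\begin{proof}
Put $S=\Map(P,X)$. Then $\Map(P^{+},X)$ is the equalizer of $e^{*}$ and $1_S$, which is empty if $S$ is. Otherwise fix $t\in S$. Composing $i_1e\simeq i_2e'$ with $(s,t)\colon P\sqcup P\to X$ gives $se\simeq te'$, naturally in $s\in S$. So $e^{*}$ is homotopic to the constant map at $te'$. The equalizer is therefore the space of paths in $S$ ending at $te'$, which is contractible.
\end{proof}

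\begin{remark}
For 1-cells $f$ in bicategories, let $P$ classify the triples $(g,\eta,\varepsilon)$ of the introduction. Let $e$ replace $\eta$ by the unique unit which forms an adjoint equivalence with $\varepsilon$, as in \cite[Section 1]{gur}. Any two adjoint equivalences on $f$ are uniquely isomorphic, so $e$ is constant, and $P^{+}$ is equivalent to the structure of an adjoint equivalence. Our task is to produce such an $e$ when no formula is available.
\end{remark}

\section{Definitions}

All higher categories are weak, and all constructions are homotopy invariant. We write $\Cat_0$ for the $\infty$-category of spaces, and $\Cat_n$ for that of $(\infty,n)$-categories, meaning $\infty$-categories enriched in $\Cat_{n-1}$ \cite{gh}. It is presentable, and its limits are computed on spaces of objects and on homs. A functor is an equivalence when it is surjective on objects and an equivalence on homs; here and below, surjective means surjective up to equivalence. The inclusion $\Cat_n\subset\Cat_{n+1}$ has a right adjoint, which discards the non-invertible $(n+1)$-cells.

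The suspension $\Sigma A$ has two objects $0$ and $1$, with $\Sigma A(0,1)=A$, $\Sigma A(1,0)=\emptyset$, and trivial endomorphisms. A functor $\Sigma A\to X$ is a pair of objects $x,y$ together with a functor $A\to X(x,y)$. Suspension preserves pullbacks and limits of towers. We write $[1]=\Sigma{*}$.

\begin{definition}
The \emph{generating $d$-cell} $\partial_d\to C_d$ of $\Cat_n$ is
\[
\Sigma^{d}\emptyset\to\Sigma^{d}{*}\quad\text{if }d\leq n,\qquad\qquad \Sigma^{n}S^{d-n-1}\to\Sigma^{n}{*}\quad\text{if }d>n.
\]
For $s\colon\partial_d\to X$, we write $X\fl s$ for the space of extensions of $s$ to $C_d$. A \emph{cell complex} is a transfinite composite of pushouts of generating cells. It is \emph{finite} if finitely many cells are used, and has \emph{dimension at most $d$} if all of its cells do.
\end{definition}

Let $m\geq n$. An \emph{$(m,n)$-category} is an $X\in\Cat_n$ whose spaces of $n$-cells, namely the $X\fl s$ for $s\colon\partial_n\to X$, are $(m-n)$-truncated. We identify $(2,2)$-categories with bicategories as usual. The $(m,n)$-categories form a reflective subcategory of $\Cat_n$, with reflection $X\to h_mX$. For $n=0$ this is the $m$-truncation of a space. For $n>0$ it is surjective on objects, and $(h_mX)(x,y)=h_{m-1}(X(x,y))$.

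\begin{definition}
A \emph{structure} is a functor $A\to B$ in $\Cat_n$. A $B$-structure on a diagram $a\colon A\to X$ is a point of the space $\Map_A(B,X)$ of extensions of $a$. We write $h_ma$ for the composite $A\to X\to h_mX$.

The structure is \emph{property-like} if $B$ is a property-like object of $(\Cat_n)_{A/}$. It is \emph{property-like in dimension $m$} if $\Map_A(B,X)$ is empty or contractible for every diagram in an $(m,n)$-category $X$. A \emph{coherent form of $B$ through dimension $m$} is a property-like structure $A\to B^{+}$ such that $h_mB^{+}\simeq h_mB$ under $A$.
\end{definition}

Being property-like is a condition on the fold map of $B\sqcup_AB$. So it does not change if we allow $X$ to be large, or to have non-invertible cells above dimension $n$.

In the next two lemmas, $(-1)$-connected means non-empty, and the $j$-truncation of a space is a point when $j\leq-2$.

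\begin{lemma}\label{trunc}
For $m\geq n$ and $s\colon\partial_d\to X$, the map $X\fl s\to(h_mX)\fl s$ is the $(m-d)$-truncation.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $X\fl s$ is a $d$-fold iterated path space of $X$, and the claim is standard. If $n>0$ and $d>0$, apply the inductive hypothesis to a hom of $X$.

If $n>0$ and $d=0$, we are considering the map on spaces of objects, which is surjective on components. By induction, it induces the $(m-1)$-truncation on each space of 1-cells. As $m\geq1$, this is bijective on components, so a 1-cell is an equivalence exactly when its image is. Hence we also get the $(m-1)$-truncation on each space of equivalences, and these are the path spaces of the space of objects.
\end{proof}

\begin{lemma}\label{lift}
Let $m\geq n$.
\begin{enumerate}
\item Every lifting problem for a cell complex of dimension at most $d$ against $X\to h_mX$ has an $(m-d)$-connected space of solutions.
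\item If $Q$ is an $(m,n)$-category and $P\to Q$ has the right lifting property for the generating cells of dimension at most $m+1$, then $h_mP\simeq Q$.
\item The structure $X\to h_mX$ is property-like in dimension $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single cell, (1) is Lemma \ref{trunc}. In general the space of solutions is the limit of a transfinite tower of maps with $(m-d)$-connected fibres.

For $n=0$, (2) is Whitehead's theorem. For $n>0$, the functor $h_mP\to Q$ is surjective on objects, and is an equivalence on homs by induction.

For (3), the small object argument gives a cell complex $X\to X'$, with cells of dimension at least $m+2$, such that $X'$ has fillers for all such cells. This makes $X'$ an $(m,n)$-category. By Lemma \ref{trunc} these cells have contractible spaces of fillers in any $(m,n)$-category, so $X'=h_mX$. By the same lemma, their spaces of fillers in an $(m+1,n)$-category are empty or contractible.
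\end{proof}

\section{Coherent forms}

We now prove the main result. The first lemma replaces a structure by one with cells of bounded dimension, and the second supplies the higher category in which we will apply the uniqueness hypothesis.

\begin{definition}
An \emph{$m$-presentation} of $A\to B$ is a cell complex $A\to P$ of dimension at most $m+1$, together with an equivalence $h_mP\simeq h_mB$ under $A$.
\end{definition}

\begin{lemma}\label{pres}
Let $m\geq n$. Every structure $A\to B$ has an $m$-presentation, which can be taken finite if $A\to B$ is a finite cell complex. For any $m$-presentation $P$, the functor $P\to h_mB$ factors through $B$ under $A$, and a diagram $a$ admits $P$ if and only if $h_ma$ admits $B$.
\end{lemma}

\begin{proof}
For existence, apply the small object argument to $A\to h_mB$ and use Lemma \ref{lift}(2). If $B$ is a finite cell complex, we instead build $P$ one cell at a time. A cell of dimension at least $m+2$ does not affect $h_m$ and is omitted. The boundary of any other cell is a complex of dimension at most $m$, so its attaching map lifts, up to $h_m$, to the part of $P$ already built, by Lemma \ref{lift}(1).

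By Lemma \ref{lift}(1) again, every functor $P\to h_mX$ under $A$ lifts to $X$. Since $\Map_A(P,h_mX)\simeq\Map_A(B,h_mX)$, this gives the last claim. Taking $X=B$ gives the factorization.
\end{proof}

Fix $k\geq2$. For $X\in\Cat_n$, let $\pi(X)$ be the local system of abelian groups on $\Map(C_n,X)$ whose stalk at an $n$-cell $x$ with boundary $s$ is $\pi_k(X\fl s,x)$. If $x$ and $y$ are composable along a $j$-cell, where $j<n$, then composition induces a homomorphism
\[
\pi(X)_x\times\pi(X)_y\to\pi(X)_{x\circ_jy}.
\]
An \emph{ideal} of $X$ is a local subsystem $N\subseteq\pi(X)$ such that all of these homomorphisms carry $N_x\times N_y$ into $N_{x\circ_jy}$. The sum of two ideals is an ideal.

\begin{lemma}\label{quot}
For each ideal $N$ of $X$ there is an $(n+k,n)$-category $X/N$ and a functor $q\colon X\to X/N$ which induces on $\pi$ the quotient by $N$. It is natural in functors $X\to X'$ which carry $N$ into $N'$. If $N=\pi(X)$, then $q$ is the reflection $X\to h_{n+k-1}X$.
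\end{lemma}

\begin{proof}
Let $\mathcal V_n$ be the $\infty$-category of pairs $(X,N)$. It has finite products. The forgetful functor $U_n\colon\mathcal V_n\to\Cat_n$ preserves them, and is an inclusion of components on mapping spaces. By induction on $n$, we construct the quotient as a functor $F_n\colon\mathcal V_n\to\Cat_n$ which preserves finite products, together with a transformation $q\colon U_n\to F_n$.

Let $n=0$. Attach $(k+1)$-cells to the space $X$ to kill $N$, and then take the $k$-truncation. The result $X/N$ has the same homotopy groups as $X$ below degree $k$, and has $\pi_kX/N$ in degree $k$. The map $q$ is universal among maps from $X$ to a $k$-truncated space which kill $N$. So the construction is functorial, and the description of the homotopy groups shows that it preserves finite products.

Let $n>0$. Since $U_{n-1}$ preserves products and is an inclusion of components on mapping spaces, lifting the enrichment of $X$ along $U_{n-1}$ involves no coherence data. A lift is a locally constant choice of ideals in the homs of $X$ which is respected by composition, and this is the same thing as an ideal of $X$. Similarly, a functor lifts exactly when it respects the ideals. Define $F_n$ by changing enrichment along $F_{n-1}$ and then completing. Completion is surjective on objects, does not alter homs, and preserves finite products \cite{gh}. So $F_n$ preserves finite products, and the remaining claims follow from those for $F_{n-1}$.
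\end{proof}

\begin{proposition}\label{constant}
Let $m>n$, and let $A\to B$ be property-like in dimension $m+1$. Then every $m$-presentation $P$ of $B$ has a constant endomorphism under $A$.
\end{proposition}

\begin{proof}
Put $k=m+1-n\geq2$, $Q=h_mP$ and $D=P\sqcup_AP$. For a diagram in an $(m,n)$-category $X$, the space $\Map_A(P,X)\simeq\Map_A(B,X)$ is empty or contractible. Hence $h_m$ inverts $\nabla\colon D\to P$. We identify $h_mD$ with $Q$ in this way, so that $i_1$ and $i_2$ are functors over $Q$.

Let $\theta$ be either $C_n$ or a composable pair $C_n\sqcup_{C_j}C_n$. By Lemma \ref{lift}(1), the maps from $\Map(\theta,P)$ and $\Map(\theta,D)$ to $\Map(\theta,Q)$ have simply connected fibres. So for $\epsilon=1,2$, the functor $i_\epsilon$ induces an equivalence between the fundamental groupoids of $\Map(\theta,P)$ and $\Map(\theta,D)$. The case $\theta=C_n$ shows that the image of $\pi(P)$ under $i_\epsilon$ is a well-defined local subsystem $N_\epsilon\subseteq\pi(D)$. The case of composable pairs shows that it is an ideal. We claim that
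\begin{equation}\label{sum}
N_1+N_2=\pi(D).
\end{equation}

To see this, let $N=N_1+N_2$ and consider $q\colon D\to D/N$. By the naturality in Lemma \ref{quot}, each $qi_\epsilon$ factors through $P\to P/\pi(P)=Q$, and therefore through $B$, by Lemma \ref{pres}. Now $D/N$ is an $(m+1,n)$-category, so any two functors $B\to D/N$ under $A$ are homotopic. Thus $qi_1\simeq qi_2$ under $A$, which means that $q\simeq qi_1\nabla$. The right-hand side is zero on $\pi(D)$, while the kernel of $q$ on $\pi(D)$ is $N$. This proves \eqref{sum}.

Next form the pullback $R=P\times_DP$ of $i_1$ and $i_2$, which lies under $A$ and over $Q$. We show that $R\to Q$ has the right lifting property for the generating $d$-cell whenever $d\leq m+1$.

If $d<n$, the space of solutions of a lifting problem is $L_1\times_LL_2$. Here $L_1$, $L$ and $L_2$ are the spaces of solutions of the induced problems for $P$, $D$ and $P$. By Lemma \ref{lift}(1), the $L_\epsilon$ are non-empty and $L$ is connected, so a solution exists.

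For $n\leq d\leq n+k=m+1$, it is enough to show that $R\fl s\to Q\fl s$ has $(k-1)$-connected fibres for every $s\colon\partial_n\to R$. Such a fibre has the form $\Phi_1\times_\Phi\Phi_2$, where $\Phi_1$, $\Phi$ and $\Phi_2$ are the corresponding fibres for $P$, $D$ and $P$. By Lemma \ref{trunc} these three spaces are $(k-1)$-connected, $\pi_k\Phi$ is a stalk of $\pi(D)$, and the image of $\pi_k\Phi_\epsilon$ is the stalk of $N_\epsilon$. Their pullback is thus $(k-2)$-connected, and there is an exact sequence
\[
\pi_k\Phi_1\oplus\pi_k\Phi_2\to\pi_k\Phi\to\pi_{k-1}(\Phi_1\times_\Phi\Phi_2)\to0.
\]
The first map is surjective by \eqref{sum}, so the pullback is $(k-1)$-connected.

Since $A\to P$ is a cell complex of dimension at most $m+1$, the functor $P\to Q$ lifts to $R$ under $A$. A functor $P\to R$ consists of two endomorphisms $e,e'$ of $P$ and a homotopy $i_1e\simeq i_2e'$. So $e$ is constant.
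\end{proof}

For uniqueness we use the existence of $k$-invariants, due to Harpaz, Nuiten and Prasma \cite[Theorem 1.2]{hnp2}. We need only the following part of their theorem: for $X\in\Cat_n$ and $m\geq n+1$, there is a cospan $h_mX\to K\leftarrow h_{n+1}X$ in $\Cat_n$ whose pullback is $h_{m+1}X$, with the canonical functors as projections.

\begin{proposition}\label{detect}
Let $A\to E$ be property-like. A diagram $a\colon A\to X$ admits $E$ if and only if $h_{n+1}a$ does.
\end{proposition}

\begin{proof}
Suppose that $h_{n+1}a$ admits $E$. The pullback squares just recalled lie under $A$, so Lemma \ref{limits} and induction show that every $h_ma$ admits $E$. By Lemma \ref{trunc} and the convergence of Postnikov towers of spaces, $X\to\lim_mh_mX$ is an equivalence on every space $X\fl s$, and hence is an equivalence. So $a$ admits $E$ by Lemma \ref{limits}. The converse is clear.
\end{proof}

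\begin{theorem}\label{main}
Let $m>n\geq0$, and let $A\to B$ be a structure in $\Cat_n$ which is property-like in dimension $m+1$.
\begin{enumerate}
\item There is a coherent form $B^{+}$ of $B$ through dimension $m$, and it is unique.
\item A diagram $a$ admits $B^{+}$ if and only if $h_{n+1}a$ admits $B$.
\item If $B$ has a finite $m$-presentation, in particular if $A\to B$ is a finite cell complex, then $A\to B^{+}$ is a finite cell complex of dimension at most $m+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an $m$-presentation $P$, finite if possible, and let $B^{+}=P^{+}$ be given by Propositions \ref{constant} and \ref{fix}. It is property-like. By Lemma \ref{pres}, a diagram in an $(m,n)$-category admits $B^{+}$ exactly when it admits $B$. Applying Lemma \ref{limits} to $(m,n)$-categories under $A$, we get $h_mB^{+}\simeq h_mB$.

Any coherent form $E$ through dimension $m$ has $h_{n+1}E\simeq h_{n+1}B$, and so satisfies (2) by Proposition \ref{detect}. Any two are therefore admitted by the same diagrams, and are equivalent by Lemma \ref{limits}.

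For (3), the functor $P\to P^{+}$ is a pushout of $\nabla\colon P\sqcup_AP\to P$. In turn $\nabla$ is a composite of pushouts of the fold maps $C_d\sqcup_{\partial_d}C_d\to C_d$, one for each cell of $P$. For $d\geq n$ this fold map is the generating $(d+1)$-cell. For $d<n$ it adjoins an equivalence between two parallel $d$-cells. That is the same as adjoining three $(d+1)$-cells $f,g,g'$ and two equivalences $gf\simeq1$ and $fg'\simeq1$. By descending induction on $d$, it is a finite cell complex of dimension at most $n+1$.
\end{proof}

The hypothesis is also necessary, in the following sense.

\begin{corollary}\label{class}
For $m>n$, the functor $h_m$ identifies the poset of property-like structures on $A$ with the poset of $(m,n)$-categories under $A$ which are property-like in dimension $m+1$. In particular, $A$ and $h_{n+1}A$ have the same poset of property-like structures.
\end{corollary}

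\begin{proof}
If $E$ is property-like, then $h_mE$ is property-like in dimension $m+1$ by Lemma \ref{lift}(3). The resulting map of posets is surjective by Theorem \ref{main} and reflects the order by Proposition \ref{detect}. Finally, by Lemma \ref{lift}(3), an $(n+1,n)$-category is property-like in dimension $n+2$ under $A$ exactly when it is so under $h_{n+1}A$.
\end{proof}

\begin{remark}
Let $n=0$ and $m=1$, and let $A$ be a connected space. The 1-types under $A$ which are property-like in dimension 2 are the $K(\pi_1A/N,1)$ with $N$ a perfect normal subgroup. Their coherent forms are the plus constructions of $A$. As in that classical case, $B^{+}$ is canonical but its presentation depends on choices, and we make no claim that it is minimal.
\end{remark}

\section{Structures which are property-like in dimension $n+1$}

We next ask what can be concluded from one dimension less. Uniqueness in dimension $n+1$ is enough if it is accompanied by an existence statement of the kind proved in \cite{gur}.

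\begin{proposition}\label{promote}
Let $A\to B$ be property-like in dimension $n+1$. Suppose that a diagram $a$ in an $(n+1,n)$-category admits $B$ whenever $h_na$ does. Then $B$ has a coherent form through dimension $n+1$, and an arbitrary diagram $a$ admits it exactly when $h_na$ admits $B$.
\end{proposition}

\begin{proof}
Let $P_0$ be an $n$-presentation and $P$ an $(n+1)$-presentation of $B$. By Lemma \ref{pres} and the hypothesis, they are admitted by the same diagrams. So there are functors $j\colon P_0\to P$ and $r\colon P\to P_0$ under $A$. As in Proposition \ref{constant}, $h_{n+1}(P\sqcup_AP)=h_{n+1}P$. Thus $i_1j$ and $i_2j$ are two lifts of the same functor $P_0\to h_{n+1}P$, and they are homotopic by Lemma \ref{lift}(1). So $j$ is constant, and hence so is $rj$. By Proposition \ref{fix} and Lemma \ref{limits}, $P_0^{+}$ is the required coherent form.
\end{proof}

Without the extra hypothesis the conclusion fails, even if we allow all the axioms in the top dimension to be changed. In other words, Theorem \ref{main} is false for $m=n\geq1$.

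\begin{theorem}\label{sharp}
For each $n\geq1$ there is a finite structure in $\Cat_n$ which is property-like in dimension $n+1$ and has no coherent form through dimension $n$.
\end{theorem}

\begin{proof}
Suppose first that $n=1$. Let $A$ be freely generated by one object, three 1-cells $u,v,w$, and three invertible 2-cells
\[
\alpha\colon u\to uuw,\qquad\beta\colon v\to vuw,\qquad\rho\colon uv\to vv.
\]
Let $B$ be obtained by adjoining an invertible 2-cell $x\colon u\to v$ and two 3-cells expressing
\[
\beta\circ x=(xuw)\circ\alpha,\qquad\qquad xv=\rho.
\]
In a $(2,1)$-category, the $B$-structures on a diagram form the set of solutions of these equations. If $x$ and $y$ are solutions, the interchange law gives
\[
xu=(vy)^{-1}\circ(xv)\circ(uy)=(vy)^{-1}\circ(yv)\circ(uy)=yu,
\]
and then $x=y$ by the first equation. So $B$ is property-like in dimension 2. A diagram in an ordinary category admits $B$ exactly when $u$ and $v$ have the same image.

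We will pass, by taking limits, from a diagram in which $u=v$ to one in which $u\not\cong v$.

Let $M$ be the set of pairs $c=(l,\gamma)$, where $l\in\mathbb Z$ and $\gamma=(\gamma_d)_{d\in\mathbb Z}$ is a family of countable ordinals with $\gamma_d=0$ for $d\ll0$. It is a monoid under
\[
(l,\gamma)(l',\gamma')=\big(l+l',\ (\gamma'_{d-l}+\gamma_d)_d\big).
\]
Let $V(c)$ be the graded rational vector space with basis $\gamma_d$ in degree $d$. Ordinal sum identifies $V(cc')$ with $V(c)\oplus V(c')$, where the degrees of the second summand are raised by $l$. These identifications are associative.

For $j\geq1$, let $\Gamma^{j}(c)$ be the group of linear automorphisms $g$ of $V(c)$ such that $g-1$ lowers degrees by at least $j$, and put $\Gamma=\Gamma^{1}$. Each $\Gamma^{j}$ is normal in $\Gamma$, and $\Gamma^{j}/\Gamma^{j+1}$ is abelian. Since the degrees are bounded below, $\Gamma=\lim_j\Gamma/\Gamma^{j}$. Direct sum makes each of the following groupoids monoidal.
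\begin{itemize}
\item The groupoids $X_j$, $X$ and $X'$ have the elements of $M$ as objects, and have only automorphisms as morphisms. The automorphism groups of $c$ are $\Gamma(c)/\Gamma^{j}(c)$, $\Gamma(c)$ and $V(c)\rtimes\Gamma(c)$ respectively.
\item The groupoid $Y$ has as objects the pairs $(c,\xi)$ with $\xi\in V(c)$. It has a morphism $(c,\xi)\to(c,g\xi)$ for each $g\in\Gamma(c)$.
\end{itemize}
We view these as monoids in spaces, and hence as $(\infty,1)$-categories with one object. There are evident monoidal functors $Y\to X\to\cdots\to X_2\to X_1=M$.

Let $b=(-1,0)$, and let $a=(1,\gamma)$, where $\gamma_d=\omega^{d}$ for $d\geq0$ and $\gamma_d=0$ for $d<0$. Because $\omega^{d-1}+\omega^{d}=\omega^{d}$ for $d\geq1$, we have $aab=a$. Let $e$ be the unique basis vector of $V(a)$ in degree 0. Define a diagram $A\to Y$ on 1-cells by
\[
u=(a,0),\qquad v=(a,e),\qquad w=(b,0).
\]
Then $uuw=u$ and $vuw=v$, and we take $\alpha$ and $\beta$ to be identities. The two copies of $e$ in $V(aa)$ are basis vectors $e_0$ and $e_1$, of degrees 0 and 1. We have $uv=(aa,e_1)$ and $vv=(aa,e_0+e_1)$. Let $\rho$ send $e_1$ to $e_0+e_1$ and fix all the other basis vectors. Note that $u\not\cong v$ in $Y$, since linear maps preserve zero.

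Suppose now that $E$ is a coherent form of $B$ through dimension 1. The induced diagram in the ordinary category $X_1$ has $u=v$, so it admits $E$. We show in turn that the diagrams in $X_j$, $X$ and $Y$ admit $E$, using Lemma \ref{limits}. All the monoids which occur have the same discrete group of units $\mathbb Z$, so the limits of monoids that we form are also limits of $(\infty,1)$-categories.

For a map of spaces $p\colon Z'\to Z$ with connected fibres, let $W(p)$ be the fibrewise 2-truncation of $Z\sqcup_{Z'}Z\to Z$. This replaces a fibre $F$ of $p$ by $K(H_1F,2)$, so the functor $W$ preserves finite products. If every fibre is a $K(G,1)$ with $G$ abelian, then the natural map $Z'\to Z\times_{W(p)}Z$ is an equivalence, since on fibres it is $F\to\Omega K(H_1F,2)$. Applying this to $X_{j+1}\to X_j$ gives a monoid $W$ with $X_{j+1}=X_j\times_WX_j$. By induction every $X_j$ admits $E$.

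The tower of groups $\Gamma/\Gamma^{j}$ is surjective, so $X=\lim_jX_j$, and $X$ admits $E$. Finally $Y=X\times_{X'}X$, where the isomorphism filling the square is given at $(c,\xi)$ by translation by $\xi$. So $Y$ admits $E$. Then $h_1Y$ admits $B$, which says that $u\cong v$ in $Y$. This is a contradiction.

For general $n$, take $\Sigma^{n-1}A\to\Sigma^{n-1}B$. It is property-like in dimension $n+1$, because the $(n-1)$-fold homs of an $(n+1,n)$-category are $(2,1)$-categories. Suspension preserves all the limits used above, so the same argument rules out a coherent form through dimension $n$.
\end{proof}

\section{Zigzags of adjoints}

This section describes the objects and 1-cells which a property-like structure can add. There is no loss in assuming that $n\geq2$. We write $\ho X$ for the bicategory of objects, 1-cells, and equivalence classes of 2-cells of $X$. Adjoints and retracts are taken in $\ho X$. The \emph{iterated adjoints} of a 1-cell $p$ are the terms of a string
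\[
\cdots\dashv p^{(-1)}\dashv p^{(0)}=p\dashv p^{(1)}\dashv\cdots.
\]
These can always be supplied without disturbing the existing 2-cells; compare \cite{del,csv} for monoidal categories.

\begin{lemma}\label{embed}
Every small bicategory $K$ has a locally fully faithful functor to a small bicategory in which all 1-cells have both adjoints.
\end{lemma}

\begin{proof}
Let $\mathcal P$ send a category to its category of presheaves, and a functor to left Kan extension along it. It is locally fully faithful. Consider the 2-category of pseudofunctors from $K^{\op}$ to categories, lax transformations, and modifications. By the Yoneda lemma, $b\mapsto\mathcal PK(-,b)$ is a locally fully faithful functor $J$ from $K$ into this 2-category. Each $Jp$ is pseudonatural, and its components have right adjoints. Taking mates assembles these into a lax transformation which is right adjoint to $Jp$ \cite{kel}. Pass to the small locally full sub-2-category generated by the $Jp$ and these adjoints. Now alternate this construction with its dual, and take the colimit of the resulting sequence.
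\end{proof}

We also use two results from the literature.
\begin{enumerate}
\item[(S)] Call a functor in $\Cat_n$ \emph{2-surjective} if it is surjective on objects, on the 1-cells between any two objects of its source, and on the 2-cells between any two parallel 1-cells of its source. These functors form the left class of a factorization system \cite[Theorem 5.3.7]{lmgrsw}, where the indexing is shifted. In particular they are closed under colimits in the arrow category; see also \cite[Corollary 5.5]{orw}.
\item[(I)] In a bicategory with all adjoints, the wires of a string diagram may be bent, a wire which has been turned around being read as the appropriate iterated adjoint of its label. The value of a piecewise linear diagram is unchanged by planar isotopies which fix the boundary and do not rotate the nodes. This is due to Joyal and Street; see \cite[Theorem 4.5]{sel}.
\end{enumerate}
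The statement of (I) in \cite{sel} is for monoidal categories. It covers our case, since the part of a bicategory on finitely many objects embeds faithfully in the monoidal category of matrices of formal direct sums of its 1-cells.

\begin{theorem}\label{zigzag}
Let $A\to B$ be a property-like structure in $\Cat_n$.
\begin{enumerate}
\item Every object of $B$ is a retract of an object coming from $A$.
\item Let $J\colon\ho B\to K$ be a functor of bicategories under which the 1-cells of $A$ acquire all iterated adjoints, for instance the embedding of Lemma \ref{embed}. If $u$ is a 1-cell of $B$ between objects coming from $A$, then $Ju$ is a retract of a composite of iterated adjoints of 1-cells of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
A 2-computad $G$ determines a cell complex $F(G)$ of dimension at most 2. By its universal property, $\ho F(G)$ is the free 2-category on $G$. So the 1-cells of $F(G)$ are represented by paths in $G$, and its 2-cells by string diagrams labelled in $G$.

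Choose a computad $G_0$ and a 2-surjective functor $F(G_0)\to A$. For instance, take a generator for every equivalence class of objects, of 1-cells between these objects, and of 2-cells between parallel paths. In the same way, enlarge $G_0$ to a computad $G_1$ with a 2-surjective functor $F(G_1)\to B$ extending $F(G_0)\to A\to B$. Let $G_2$ be a second copy of $G_1$, and put $G=G_1\sqcup_{G_0}G_2$. By (S), the functor
\[
F(G)=F(G_1)\sqcup_{F(G_0)}F(G_2)\to B\sqcup_AB\simeq B
\]
is 2-surjective. This is the only use we make of the hypothesis.

Let $b$ be an object of $G_1$, with copies $b_1,b_2$ in $G$. There is a path from $b_1$ to $b_2$ whose value in $B$ is equivalent to the identity. Every edge of $G$ lies in $G_1$ or in $G_2$, so the path passes through an object of $G_0$. This proves (1).

For (2), Lemma \ref{embed} lets us assume that all 1-cells of $K$ have both adjoints, since a locally fully faithful functor preserves adjoints and reflects retracts. Represent $u$ by an edge of $G_1$ with endpoints in $G_0$. We may assume that this edge is not in $G_0$. There is a string diagram labelled in $G$, from $u_1$ to $u_2$, whose value in $\ho B$ is the identity of $u$. Draw it piecewise linearly in a square, with $u_1$ at the top and $u_2$ at the bottom.

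For $\epsilon=1,2$, let $T_\epsilon$ be the union of the regions, wires and nodes whose labels lie in $G_\epsilon$ but not in $G_0$. Every region or wire adjacent to a wire or node labelled in $G_2$ is itself labelled in $G_2$, because $G_2$ is a subcomputad. Hence the complement of $T_1$ is open, and the same holds for $T_2$. So $T_1$ and $T_2$ are disjoint compact polyhedra. They meet the boundary of the square only at the ends of $u_1$ and $u_2$ respectively, since the outer regions are labelled in $G_0$.

Form the union of $T_1$ with the top edge, and take a small regular neighbourhood of the component which contains the top edge. Its frontier contains a simple arc $\lambda$ running from the left side of the square to the right side and missing $T_1\cup T_2$. We may assume that $\lambda$ has its endpoints at the same height, misses the nodes, and crosses the wires transversally. All the wires and regions it meets are labelled in $G_0$.

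Now evaluate the diagram in $K$, where its value is the identity of $Ju$. Choose an isotopy of the square which fixes the boundary and carries $\lambda$ to a horizontal segment. Correct it by twists supported in small discs around the nodes, disjoint from $\lambda$, so that it does not rotate the nodes. By (I), the value of the diagram is unchanged. Cutting the new diagram along the horizontal segment factors the identity as $Ju\Rightarrow z\Rightarrow Ju$. Here $z$ is a composite of iterated adjoints of the labels of the wires crossed by $\lambda$, and these labels are 1-cells of $A$.
\end{proof}

\begin{corollary}
If every 1-cell of $A$ has both adjoints, then a property-like structure $A\to B$ is surjective up to retracts on objects, and on the 1-cells between objects of $A$.
\end{corollary}

\begin{proof}
Take $J$ to be the identity of $\ho B$.
\end{proof}

\begin{remark}
The corollary applies to rigid monoidal categories and to the Picard 2-categories of \cite{gur}, viewed as higher categories with one object. To compare the theorem with \cite{isb}, consider the shortest of Isbell's zigzags, an element $d=xay$ of a monoid for which $xa$, $a$ and $ay$ lie in a submonoid $A$. The triangle identity makes $d$ a retract of $(xa)\,a^{(1)}(ay)$.

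There is no analogous statement for 2-cells. Let $A=K(G,1)$ for a non-trivial perfect group $G$, and let $B$ be its plus construction. Every cell of $A$ is already invertible, but $B$ has 2-cells between 1-cells which are joined by no 2-cell of $A$.
\end{remark}

\section{Structures weaker than an adjoint}

Having a right adjoint is a weaker property than being an equivalence, and becomes available once 2-cells need not be invertible. We show here that non-invertible cells of higher dimension permit no further weakening.

Let $\Adj$ be the free 2-category on an adjunction $f\dashv g$ with $f\colon x\to y$ \cite{ss}. Its 1-cells are the composable words in $f$ and $g$, and distinct words are not isomorphic. Riehl and Verity proved that the inclusion $[1]\to\Adj$ of $f$ is property-like, and is admitted by exactly those 1-cells which have a right adjoint \cite[Theorem 4.4.18]{rv}. A right adjoint for a $k$-cell is thus the structure $\Sigma^{k-1}[1]\to\Sigma^{k-1}\Adj$.

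For an $(\infty,2)$-category $X$, let $X\to X^{\natural}$ be obtained by passing to the idempotent completion of each hom. Idempotent completion is a reflection which preserves finite products, so $X\mapsto X^{\natural}$ is also a reflection.

\begin{definition}
A sub-2-category $B\subseteq\Adj$ is \emph{dense} if it contains $f$, at least one 1-cell $y\to x$, and all 2-cells between its 1-cells.
\end{definition}

The 1-cells $y\to x$ are the $g(fg)^{j}$, and $g$ is a retract of each of them by the triangle identity. So $B^{\natural}\simeq\Adj^{\natural}$ when $B$ is dense.

\begin{lemma}\label{desusp}
Let $\Sigma A\to B$ be property-like, and suppose that the functor $\Sigma A\to[1]$ extends to $B$. Then $B\simeq\Sigma B'$ under $\Sigma A$, where $A\to B'$ is property-like.
\end{lemma}

\begin{proof}
The hom $B(1,0)$ is empty. Put $M=B(0,0)$. Consider two functors from $B^{\op}$ to the $(\infty,n)$-category of $(\infty,n-1)$-categories. The first is $B(-,0)$. The second factors through $[1]^{\op}$ and classifies $\emptyset\to M$. They agree on $\Sigma A$, because $\Fun(\emptyset,M)$ is terminal, and so they are equivalent. Hence the action $M\to\Fun(M,M)$ factors through a point. Evaluation at the identity is a retraction of this action, so $M\simeq{*}$. The same argument with $B(1,-)$ shows that $B(1,1)\simeq{*}$.

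By Theorem \ref{zigzag}(1), every object of $B$ is a retract of $0$ or $1$, and is therefore equivalent to $0$ or $1$. Thus $B\simeq\Sigma B'$ with $B'=B(0,1)$. The $B'$-structures on a diagram $a$ are the $B$-structures on $\Sigma a$, so $B'$ is property-like.
\end{proof}

\begin{theorem}\label{noadj}
Let $1\leq k<n$. The property-like structures on a $k$-cell in $\Cat_n$ which are admitted by every $k$-cell with a right adjoint are exactly
\begin{itemize}
\item the trivial structure, and
\item the structures $\Sigma^{k-1}[1]\to\Sigma^{k-1}B$ with $B\subseteq\Adj$ dense.
\end{itemize}
In particular, a $k$-cell which admits a non-trivial one has a right adjoint once idempotent $(k+1)$-cells are split.
\end{theorem}

\begin{proof}
We first check that a dense $B$ is property-like. It is enough to consider a 1-cell in an $(\infty,2)$-category $X$. The functor $X\to X^{\natural}$ is locally fully faithful, so its diagonal is fully faithful. Since $[1]\to B$ is surjective on objects, it follows that
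\[
\Map_{[1]}(B,X)\to\Map_{[1]}(B,X^{\natural})\simeq\Map_{[1]}(\Adj,X^{\natural})
\]
is an inclusion of components. The target is empty or contractible. So $B$ and its suspensions are property-like, and they are clearly admitted by cells with a right adjoint.

Conversely, a structure as in the statement has a functor to $\Sigma^{k-1}\Adj$ under $\Sigma^{k-1}[1]$. By $k-1$ applications of Lemma \ref{desusp}, we may assume that $k=1$. So we have $n\geq2$, a property-like structure $[1]\to B$, and a functor $q\colon B\to\Adj$ under $[1]$. We use the following observation twice.
\begin{enumerate}
\item[($*$)] If $F\colon B\to X$ is a functor and $Ff$ has a right adjoint, then $F\simeq F'q$ under $[1]$ for some $F'\colon\Adj\to X$.
\end{enumerate}
Indeed, $Ff$ extends to some $F'$, and then $F$ and $F'q$ are two $B$-structures on $Ff$.

We begin by showing that $B$ is a bicategory. Let $\mathcal V$ be the large $(\infty,n-1)$-category of $(\infty,n-2)$-categories, and let $\CAT_{n-1}$ be the $(\infty,n)$-category of large $(\infty,n-1)$-categories. For an object $z$ of $B$, consider
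\[
F\colon B\to\CAT_{n-1}^{\op},\qquad b\mapsto\Fun(B(z,b),\mathcal V).
\]
For any functor of small $\mathcal V$-enriched $\infty$-categories, restriction of $\mathcal V$-valued functors has an enriched left adjoint, given by left Kan extension \cite{hin1,hin2}. Since $(-)^{\op}$ exchanges left and right adjoints, $Ff$ has a right adjoint. By ($*$), the action of $F$ on $B(z,b)$ factors through $q$.

This action sends a 1-cell $p$ to the functor $H\mapsto H(p\circ-)$. Following it by evaluation at $H$ and then at $1_z$ gives back $H$. So every functor $H\colon B(z,b)\to\mathcal V$ factors through $q$. Take $H$ to be corepresented by a 1-cell $p$. For any $p'$ parallel to $p$, the composite
\[
B(z,b)(p,p')\to\Fun(Hp,Hp')\to Hp'=B(z,b)(p,p'),
\]
in which the second map is evaluation at $1_p$, is the identity. It factors through the set of 2-cells $qp\Rightarrow qp'$. So $B(z,b)(p,p')$ is a retract of a set, and hence is a set. Thus $B$ is a bicategory.

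Now let $J\colon B\to K$ be as in Lemma \ref{embed}. By ($*$) we have $J\simeq J'q$. As $J$ is locally fully faithful, parallel 1-cells of $B$ with the same image under $q$ are isomorphic.

By Theorem \ref{zigzag}(1), any object $b$ of $B$ has 1-cells $s\colon b\to c$ and $r\colon c\to b$, where $c$ is $x$ or $y$ and $rs\cong1$. The words $qr$ and $qs$ must be empty. Hence $q(sr)=q(1_c)$, and so $sr\cong1_c$. Every object of $B$ is therefore equivalent to $x$ or to $y$.

Suppose that $B$ has no 1-cell $y\to x$. Then Lemma \ref{desusp} gives $B\simeq\Sigma B'$ with ${*}\to B'$ property-like. The identity of $B'$ agrees with a constant functor on $*$, so it is itself constant, and $B'\simeq{*}$. This is the trivial structure.

Suppose finally that $B$ has a 1-cell $u\colon y\to x$. Then $g$ is a retract of $qu$, so $J'$ sends every 1-cell to a retract of one in the image of $J$. We may therefore regard $J'$ as a functor $\Adj\to B^{\natural}$. Its composite with $q^{\natural}\colon B^{\natural}\to\Adj^{\natural}$ is an $\Adj$-structure on $f$, and so is equivalent to the inclusion $\Adj\to\Adj^{\natural}$. Thus $J'$ is locally faithful. Since $J'q$ is locally fully faithful, so is $q$. It follows that $q$ is an equivalence from $B$ onto a dense sub-2-category of $\Adj$.
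\end{proof}

\begin{thebibliography}{99}

\bibitem{ara} M. Ara\'ujo, \emph{Coherence for adjunctions in a 4-category}, preprint, 2022.

\bibitem{csv} K. Coulembier, R. Street and M. van den Bergh, \emph{Freely adjoining monoidal duals}, Math. Structures Comput. Sci. 31 (2021).

\bibitem{del} A. Delpeuch, \emph{Autonomization of monoidal categories}, arXiv:1411.3827.

\bibitem{gh} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{gray} J. W. Gray, \emph{Formal category theory: adjointness for 2-categories}, Lecture Notes in Math. 391, Springer, 1974.

\bibitem{gur} N. Gurski, \emph{Biequivalences in tricategories}, Theory Appl. Categ. 26 (2012).

\bibitem{hlor} A. Hadzihasanovic, F. Loubaton, V. Ozornova and M. Rovelli, \emph{A model for the coherent walking $\omega$-equivalence}, Proc. Amer. Math. Soc. 153 (2025).

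\bibitem{hnp1} Y. Harpaz, J. Nuiten and M. Prasma, \emph{Quillen cohomology of $(\infty,2)$-categories}, High. Struct. 3 (2019), arXiv:1802.08046.

\bibitem{hnp2} Y. Harpaz, J. Nuiten and M. Prasma, \emph{On $k$-invariants for $(\infty,n)$-categories}, arXiv:2011.12723.

\bibitem{hs} F. Hebestreit and P. Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.

\bibitem{hin1} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem{hin2} V. Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. 39 (2023).

\bibitem{isb} J. R. Isbell, \emph{Epimorphisms and dominions}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966.

\bibitem{kel} G. M. Kelly, \emph{Doctrinal adjunction}, Category Seminar, Lecture Notes in Math. 420, Springer, 1974.

\bibitem{kl} G. M. Kelly and S. Lack, \emph{On property-like structures}, Theory Appl. Categ. 3 (1997).

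\bibitem{keca} N. Kraus, M. Escard\'o, T. Coquand and T. Altenkirch, \emph{Notions of anonymous existence in Martin-L\"of type theory}, Log. Methods Comput. Sci. 13 (2017).

\bibitem{lmgrsw} Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel and P. Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem{orw} V. Ozornova, M. Rovelli and T. Walde, \emph{Cores and localizations of $(\infty,\infty)$-categories}, arXiv:2603.11005.

\bibitem{pst} P. Pstr\k{a}gowski, \emph{On dualizable objects in monoidal bicategories}, Theory Appl. Categ. 38 (2022).

\bibitem{rap} G. Raptis, \emph{Some characterizations of acyclic maps}, J. Homotopy Relat. Struct. 14 (2019).

\bibitem{rv} E. Riehl and D. Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).

\bibitem{ss} S. Schanuel and R. Street, \emph{The free adjunction}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 27 (1986).

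\bibitem{sel} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, New Structures for Physics, Lecture Notes in Phys. 813, Springer, 2011.

\bibitem{hott} The Univalent Foundations Program, \emph{Homotopy type theory: univalent foundations of mathematics}, Institute for Advanced Study, 2013.

\bibitem{ver} D. Verity, \emph{Enriched categories, internal categories and change of base}, Ph.D. thesis, Cambridge, 1992; Repr. Theory Appl. Categ. 20 (2011).

\end{thebibliography}

\end{document}
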